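\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact Analysis of the CASCADE Protocol: Failure Probability,
Announced Bits and Round Trips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of errors left by two passes of CASCADE, backtracking
included, is determined exactly in distribution for sequences of finite
length. This gives the leading term of the protocol failure probability
in closed form, and the expected number of announced bits up to an
additive constant. The Brassard--Salvail bound on the latter is proved to
be false. We also prove that parallel CASCADE takes $\Theta(\log n)$
round trips on $n$ bits.
\end{abstract}

\section{Introduction}

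Brassard and Salvail \cite{BS94} introduced CASCADE to correct errors by
public discussion, and estimated its cost one pass at a time. Yamazaki,
Nair and Yuen \cite{YNY07} objected that such estimates ignore the
correlation between passes. They simulated the failure probability, the
number of announced bits and the number of round trips, found values
above the bound of \cite{BS94}, and left the derivation open.

Later work has been mostly empirical. Sugimoto and Yamazaki \cite{SY00}
had already chosen block lengths on the assumption that two passes remove
all errors. Further optimizations \cite{Yan08,MM15} rest on simulation,
and \cite{MM15} gives extensive data on the failure probability. Pedersen
and Toyran \cite{PT15} parallelized the backtracking and measured a
logarithmic number of messages. On the analytic side, Seet, Ng and Khoo
\cite{SNK13} treated the protocol without backtracking by generating
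functions, and Ng \cite{Ng13} gave a probabilistic study of both
protocols (we could not consult the full text of these two works). We
know of no earlier proof of a sharp formula for any of the three
quantities simulated in \cite{YNY07}.

We derive all three. Th.~\ref{th.exact} gives the exact distribution of
the number of errors left after pass 2. It implies
(Th.~\ref{th.fail}) that $r\ge3$ passes with block lengths
$k_1\le\dots\le k_r$, where $k_1,k_2$ are fixed and $k_r=o(n)$, fail on
$n$ bits with probability
\[
P_f\sim\frac{1-\theta}{2}\prod_{i=3}^r\frac{k_i-1}{n-1}.
\]
Here, for a channel with error probability $\varepsilon$,
\begin{equation}\label{eq.theta}
\theta=\frac{2k_2q\,(1-q)^{2k_2-2}}{1-(1-2q)^{k_2}},\qquad
q=\varepsilon-\frac{1-(1-2\varepsilon)^{k_1}}{2k_1}.
\end{equation}
Th.~\ref{th.bits} gives the expected number of announced bits to within
$O(1)$. It shows that the bound of \cite{BS94} can be exceeded by an
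amount proportional to $n$. These results concern the original,
one-error-at-a-time backtracking. For the parallel version,
Th.~\ref{th.round} proves the logarithmic law observed in \cite{PT15},
and shows that no other order of searches improves on it by more than a
constant factor.

Revealing a random matching step by step, with exponential clocks, is a
standard method for random graphs; see, e.g., \cite{JL07}. Our bound for
large undetected error patterns is a count of low-weight codewords in the
manner of Gallager \cite{G63}.

\section{CASCADE PROTOCOL}

\subsection{Correlation between Passes}

Each of Bob's $n$ bits differs from Alice's independently with
probability $\varepsilon\in(0,1/2)$. The block lengths
$2\le k_1\le\dots\le k_r$ are assumed to divide $n$. At the start of pass
$i$ the sequence is cut into blocks of length $k_i$, after a fresh
uniformly random permutation if $i\ge2$, and all block parities are
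compared.

The \emph{degree} of a block is the number of errors it currently
contains, and the block is odd or even as its degree is. A \emph{search}
of an odd block corrects one of its errors by repeated halving, and Alice
announces one parity per halving. Pass $i$ ends when all blocks of passes
$1,\dots,i$ are even. A \emph{schedule} is a rule that chooses the odd
blocks to be searched. The protocol fails if an error is left after pass
$r$.

Let $2N$ and $R$ be the numbers of errors left after passes 1 and 2. A
block with $d$ errors keeps $2\lfloor d/2\rfloor$ of them in pass 1.
Hence $\E[2N]=nq$ and
\begin{equation}\label{eq.N}
\E\, y^N=\Bigl(\sum_{d}\binom{k_1}{d}\varepsilon^d(1-\varepsilon)^{k_1-d}
y^{\lfloor d/2\rfloor}\Bigr)^{n/k_1}.
\end{equation}

\begin{Def}[serial schedule]
An odd block of pass 2 is \emph{waiting} until one of its errors is
corrected. A \emph{chain} starts with a search of the first waiting
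block. Each correction changes the parity of one block of the other pass.
If that block has become odd it is searched next, and otherwise the chain
ends. Chains are run until no block is waiting. From pass 3 on, any
schedule may be used.
\end{Def}

This is the backtracking of \cite{BS94}, with the understanding that a
block which has become even is not searched. We assume it unless stated
otherwise. A chain alternates between passes 2 and 1, and it ends exactly
when a search in pass 1 corrects an error of a waiting block. So every
chain uses up two waiting blocks.

During pass 2, let $U_i$ ($i=1,2$) be the set of positions of the current
errors in the ordering of pass $i$. When a search in one pass corrects an
error, we say that its position in the other pass is \emph{hit}.

\begin{Lem}\label{lem.hit}
Given the error pattern, $U_2$ is initially a uniformly random set of
$2N$ positions. Given also this set and both positions of every error
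corrected so far, the bijection $U_1\to U_2$ induced by the permutation
is uniform. In particular, each hit is uniform on the current set $U_1$
or $U_2$.
\end{Lem}

\begin{proof}
At the start both claims hold because the permutation is uniform. The
next block to be searched and the position found in it are determined by
the data on which we have conditioned. The correction thus reveals the
partner of one specified position. In a uniform bijection this partner is
uniform, and given it the rest of the bijection is uniform.
\end{proof}

\subsection{Remaining Errors in a Finite-length Sequence}

Let $D$ be the multiset of degrees of the pass-2 blocks at the start of
pass 2. Let $2h$ of these degrees be odd, and let $s$ of them equal one.
If $h=0$ then $R=2N$. If $h\ge1$, list the odd degrees in uniformly
random order as $d_1,\dots,d_{2h}$. Partition a set of $N-1$ items into
groups $\Gamma_0,\dots,\Gamma_h$ of sizes
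\[
c_i=\frac{d_{2i}+d_{2i+1}}2\quad(0<i<h),\qquad
c_h=\frac{d_{2h}-1}2,\qquad c_0=N-1-\sum_{i=1}^hc_i .
\]
A set of items is \emph{admissible} if it contains $\Gamma_h$ and does
not contain the whole of any of $\Gamma_1,\dots,\Gamma_{h-1}$. Put
\[
\gamma_j=\binom{2j}{j}4^{-j},\qquad
w_m=\int_0^1(1-x^2)^{m-1}dx=\frac{(2m-2)!!}{(2m-1)!!}.
\]

\begin{Th}\label{th.exact}
Let $h\ge1$ and $0\le j<N$, and let $S_j$ be a uniformly random set of
$j$ items. Then
\begin{equation}\label{eq.exact}
\Pr[R=2j\mid D]=\gamma_j\,\frac{w_N}{w_h}\,
\E\bigl[d_{2h}\one\{S_j\text{ is admissible}\}\bigr].
\end{equation}
In particular, two passes correct all errors with probability
\[
\Pr[R=0\mid D]=\frac{s}{2h}\,\frac{w_N}{w_h}.
\]
\end{Th}

\begin{proof}
By Lemma~\ref{lem.hit} the pass-2 degrees can be generated in continuous
time, by letting every element of $U_2$ be hit at rate one and making
searches instantaneous. A hit in a non-waiting block of degree $2c$ is
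followed by a search of that block, so its degree drops by two at rate
$2c$. Such a block behaves as $c$ \emph{pairs} with independent
exponential lifetimes of rate 2. A waiting block of degree $d$ carries an
exponential clock of rate $d$. It stops waiting when its clock rings or
when it starts a chain, and then it releases $(d-1)/2$ pairs. Given $D$
the order of the blocks is uniform. Each chain therefore starts from a
uniformly chosen waiting block.

Let chain $i$ end at time $t_i$, and put $x_i=e^{-t_i}$, $x_0=1$,
$x=x_h$. Fix the order in which the $2h$ blocks stop waiting, and let
$d_1,\dots,d_{2h}$ be their degrees. Block $2i-1$ is chosen among
$2h-2i+2$ blocks and its clock has not rung by $t_{i-1}$. The clock of
block $2i$ rings at $t_i$. This order therefore has density
\[
\frac1{2^hh!}\prod_{i=1}^h x_{i-1}^{d_{2i-1}}\,d_{2i}\,x_i^{d_{2i}-1}
\qquad\text{on } 1>x_1>\dots>x_h>0 .
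\]
There are $c_0$ pairs at time 0. A further $c_i-1$ are released at $t_i$
for $0<i<h$, and $c_h$ at $t_h$. A pair released at $t_i$ is alive at
$t_h$ with probability $x^2/x_i^2$, and $R/2$ is the number of pairs then
alive. Put $a=1-x^2$ and $b=zx^2$. Summing over the $(2h)!$ orders, we
find that $\E[z^{R/2}\mid D]$ equals
\[
(2h-1)!!\int\E\Bigl[d_{2h}(a+b)^{c_0}b^{c_h}
\prod_{i=1}^{h-1}d_{2i}\,x_i\bigl(x_i^2-(1-z)x^2\bigr)^{c_i-1}\Bigr]
dx_1\cdots dx_h ,
\]
where the expectation is over a uniformly random order.

For $0<i<h$, exchanging $d_{2i}$ and $d_{2i+1}$ preserves the
distribution of the order and all the group sizes. So the factor $d_{2i}$
may be replaced by $c_i$. The averaged integrand is symmetric in
$x_1,\dots,x_{h-1}$. We may therefore integrate each of these variables
over $(x,1)$ and divide by $(h-1)!$. Since
\[
\int_x^1c\,y\bigl(y^2-(1-z)x^2\bigr)^{c-1}dy=\frac{(a+b)^c-b^c}{2},
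\]
the result is
\begin{equation}\label{eq.gf}
\E[z^{R/2}\mid D]=\frac1{w_h}\int_0^1\E\Bigl[d_{2h}(a+b)^{c_0}b^{c_h}
\prod_{i=1}^{h-1}\bigl((a+b)^{c_i}-b^{c_i}\bigr)\Bigr]dx .
\end{equation}
The polynomial multiplying $d_{2h}$ is the sum of $a^{N-1-|S|}b^{|S|}$
over admissible $S$. We obtain (\ref{eq.exact}) by taking the coefficient
of $z^j$ and using the beta integral
\[
\binom{N-1}{j}\int_0^1x^{2j}(1-x^2)^{N-1-j}dx=\gamma_jw_N .
\]
The empty set is admissible exactly when $d_{2h}=1$, which gives the last
claim.
\end{proof}

The average over $D$ can be carried out explicitly. Define
\begin{gather*}
F(y)=\sum_c\binom{k_2}{2c}y^c,\qquad
G(y)=\sum_c\binom{k_2}{2c+1}y^c,\\
G_*(y)=G(y)+2yG'(y),\qquad H(y)=yG(y)^2.
\end{gather*}
A block of degree $d$ has $\binom{k_2}{d}$ error patterns. Summing
(\ref{eq.gf}) over all sets $U_2$ gives, for $j<N$,
\begin{multline}\label{eq.coef}
\Pr[R=2j\mid N]=\frac{\gamma_jw_N}{\binom n{2N}\binom{N-1}{j}}\,
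[a^{N-1-j}b^j]\sum_{h\ge1}\frac1{w_h}\binom{n/k_2}{2h}\\
\times F(a+b)^{n/k_2-2h}\,G(a+b)\,G_*(b)\,\bigl(H(a+b)-H(b)\bigr)^{h-1},
\end{multline}
where the square brackets extract a coefficient. By (\ref{eq.N}) and
(\ref{eq.coef}), the distribution of $R$ can be computed exactly with a
number of operations polynomial in $n$.

Next, let $n$ grow. Constants $c,C$ and those in $O(\cdot)$ may depend on
$\varepsilon,k_1,k_2,r$. Put
\[
\pi_d=\binom{k_2}{d}q^d(1-q)^{k_2-d},\qquad
\omega=\sum_{d\text{ odd}}\pi_d=\frac{1-(1-2q)^{k_2}}2 .
\]
Then $\theta=\pi_1^2/(k_2q\,\omega)$, and $0<\theta<1$ because
$0<\pi_1\le\omega<k_2q$.

\begin{Cor}\label{cor.nb}
There is $\sigma<1$ such that, for all $n$ and $j\ge0$,
\[
\bigl|\Pr[R=2j]-\sqrt\theta\,\gamma_j(1-\theta)^j\bigr|\le C\sigma^j/n .
\]
Thus $\Pr[R=0]=\sqrt\theta+O(1/n)$ and $\E R=(1-\theta)/\theta+O(1/n)$.
\end{Cor}

So there is no threshold in $\varepsilon$. For any fixed $k_1$ and $k_2$,
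two passes leave a bounded expected number of errors.

We shall use two standard facts. First, drawing a bounded number of
objects out of $m$ with and without replacement gives distributions at
total variation distance $O(1/m)$. Second, if a function $X$ of a uniform
permutation of $m$ objects changes by at most $\beta$ under a
transposition, Azuma's inequality gives \cite{M89}
\begin{equation}\label{eq.az}
\Pr[\,|X-\E X|\ge t\,]\le2e^{-t^2/(2m\beta^2)} .
\end{equation}
Call a bounded random vector $Z=Z_n$ \emph{regular} with limit $\zeta$ if
$\E Z=\zeta+O(1/n)$ and $\Pr[|Z-\zeta|>t]\le Ce^{-cnt^2}$ for all $t>0$.
If $\Phi$ is bounded, and smooth near $\zeta$, Taylor's formula shows
that $\Phi(Z)$ is regular with limit $\Phi(\zeta)$.

\begin{proof}[Proof of Corollary~\ref{cor.nb}]
Since $N$ is a sum of independent bounded variables, $y=2N/n$ is regular
with limit $q$. Given $N$, the fraction of pass-2 blocks with error
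pattern $A\subseteq\{1,\dots,k_2\}$ has mean
$y^{|A|}(1-y)^{k_2-|A|}+O(1/n)$. By (\ref{eq.az}) this fraction is
regular with limit $q^{|A|}(1-q)^{k_2-|A|}$.

Let $g$ be the number of singletons among $\Gamma_1,\dots,\Gamma_{h-1}$.
Given $D$, let $g'$ be distributed as $g$ conditioned on $d_{2h}=1$, with
$g'=0$ if $s=0$. Both have conditional mean $s^2/4h+O(1)$, and
(\ref{eq.az}) applies to both. Hence
\[
\frac{(N,h,s,g,g')}{n}\quad\text{is regular with limit}\quad
\Bigl(\frac q2,\frac{\omega}{2k_2},\frac{\pi_1}{k_2},
\frac{\theta q}2,\frac{\theta q}2\Bigr).
\]
Fix $\sigma_0\in(1-\theta,1)$. At a cost $O(e^{-cn})$ we may restrict
this vector to a small neighbourhood of its limit, in which $1-g/N$ and
$1-g'/N$ are at most $\sigma_0$.

The set $S_j$ avoids the $g$ singletons with probability
\[
\prod_{l=0}^{j-1}\Bigl(1-\frac g{N-1-l}\Bigr)_+
=(1-g/N)^j+O(j^2\sigma_0^j/n),
\]
because factor $l$ lies below $1-g/N$ by at most $(l+1)/N$. It avoids
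them and contains $u$ other given items with probability at most
$(j/(N-1))^u\sigma_0^{j-u}$. If $d_{2h}>1$, an admissible set must
contain a given item of $\Gamma_h$, and we take $u=1$. If $d_{2h}=1$, a
set avoiding the singletons is admissible unless it contains the first
two items of one of at most $h$ groups, and we take $u=2$. In both cases
the probability of admissibility is
\[
\one\{d_{2h}=1\}(1-g/N)^j+O(j^2\sigma_0^j/n).
\]
This also holds for $j\ge N$, where the probability is read as zero.
Stirling's formula gives $w_N/w_h=\sqrt{h/N}\,(1+O(1/n))$. So
(\ref{eq.exact}) becomes
\[
\Pr[R=2j]=\gamma_j\,\E\Bigl[\sqrt{\frac hN}\,\frac s{2h}
\Bigl(1-\frac{g'}N\Bigr)^j\Bigr]
+O\Bigl(\frac{(j+1)^2\sigma_0^j}n+e^{-cn}\Bigr).
\]
The function in brackets equals $\sqrt\theta(1-\theta)^j$ at the limit
point. Its first and second derivatives in the neighbourhood are
$O((j+1)^2\sigma_0^j)$. By Taylor's formula, replacing the expectation by
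this value adds an error of the same order. For $j\le n/2$ the error is
$O(\sigma^j/n)$ if $\sigma$ is close enough to one. For $j>n/2$ the
probability is zero and the claim is immediate. The mean follows from
$\sum_j\gamma_jy^j=(1-y)^{-1/2}$.
\end{proof}

\subsection{Protocol Failure Probability}

Let $r\ge3$, and put
\[
Q=\prod_{i=3}^r\frac{k_i-1}{n-1}.
\]
This is the probability that two given bits share a block in every pass
from the third on. For $i\ge2$, let $e_i(j)$ be the probability that a
given set of $2j$ bits meets every pass-$i$ block evenly. One given bit
must then share its block with another, and the whole set must split into
pairs that share blocks. Union bounds for these two conditions give
\begin{equation}\label{eq.e}
e_i(j)\le(2j-1)\frac{k_i-1}{n-1},\qquad
e_i(j)\le\prod_{l=1}^j\frac{(2l-1)(k_i-1)}{n-2l+1}.
\end{equation}

\begin{Th}\label{th.fail}
(a) For every $n$, every schedule and $0\le J\le n/2$,
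\[
Q\Pr[R=2]\le P_f\le\Pr[R>2J]+\sum_{j=1}^Ju_j,
\]
where
\[
u_j=\frac1{j!}\Bigl(\frac{n(k_1-1)\varepsilon^2}2\Bigr)^j
\prod_{i=2}^re_i(j).
\]
(b) For the serial schedule, uniformly in $k_3,\dots,k_r$,
\[
P_f=\frac{1-\theta}2\,Q\,
\Bigl(1+O\Bigl(\frac{k_r+\log^4n}{n}\Bigr)\Bigr).
\]
\end{Th}

\begin{proof}
(a) If two errors remain and they share a block in all later passes, the
protocol fails. This is the lower bound. Conversely, on failure the final
errors form a nonempty set, of size $2j\le R$, that meets every block
evenly. This set is a union of $j$ disjoint pairs, taken from the
$n(k_1-1)/2$ pairs of bits that share a pass-1 block. So the expected
number of such sets within the original errors is at most $u_j$.

(b) Call two errors left after pass 2 \emph{twins} if they share a block
in both passes 1 and 2. Let $T\le k_1R/2$ be the number of pairs of
twins. Let $B$ be the event that some block of pass 1 or 2 keeps four or
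more errors after pass 2.

We first show that $B$ is negligible. While the number of errors falls
from $2l$ to $2l-2$, each of $U_1,U_2$ is hit once. By
Lemma~\ref{lem.hit}, four given elements of one of these sets all escape
with probability at most $1-2/l$. The probability that they all remain
when $2j$ errors are left is therefore at most
\[
\prod_{l=j+1}^N(1-2/l)\le j^2/N^2.
\]
Initially $O(N)$ quadruples lie within a block, so
$\Pr[B,R=2j\mid N]=O(j^2/N)$. We sum this for $j\le C\log n$ and use
Corollary~\ref{cor.nb} for larger $j$. This gives
$\E[R\one_B]=O(n^{-1}\log^4n)$.

Suppose that $B$ does not occur and $R=2j>0$. Then each of $U_1,U_2$
consists of $j$ pairs in distinct blocks, and the bijection between them
is uniform. So $T$ has conditional mean $j^2/\binom{2j}2=j/(2j-1)$. Since
$\gamma_j\,j/(2j-1)=\gamma_{j-1}/2$,
\[
\sum_{j\ge1}\sqrt\theta\,\gamma_j(1-\theta)^j\frac j{2j-1}
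=\frac{1-\theta}2 .
\]
By Corollary~\ref{cor.nb}, both $\E T$ and $\E[T\one_{B^c}]$ equal
$(1-\theta)/2+O(n^{-1}\log^4n)$.

For the upper bound, a final set of two errors must be a pair of twins.
So $u_1$ in (a) may be replaced by $Q\,\E T$. Use the second bound of
(\ref{eq.e}) for $i=2,3$, the first for $i>3$, and $j!\ge(j/e)^j$. This
gives a constant $C_1\ge1$ with
\begin{equation}\label{eq.u}
u_j\le(C_1jk_3/n)^j\,(n/k_3)\,Q\qquad(1\le j\le n/4).
\end{equation}
Take $J=\lfloor n/(2C_1k_3)\rfloor$. Then
\[
\sum_{j=2}^Ju_j\le C_1^2\,\frac{k_3}n\,Q\sum_{j\ge2}j^22^{2-j}=O(Qk_3/n).
\]
Also, by Corollary~\ref{cor.nb},
\[
\Pr[R>2J]=O(e^{-cn/k_3})=O((k_3/n)^{r-1})=O(Qk_3/n).
\]

For the lower bound, call a pair of twins \emph{hidden} if, in every
later pass, it shares a block that contains none of the other $R-2$
errors. Outside $B$, every block containing a hidden pair has degree two
and is never searched, so the protocol fails. Given passes 1 and 2, a
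pair of twins is hidden with probability at least $Q(1-rRk_r/n)$. Two
disjoint pairs are both hidden with probability $O(Qk_r/n)$. Bonferroni's
inequality gives
\[
P_f\ge Q\bigl(\E[T\one_{B^c}]-O(k_r/n)\,\E R^2\bigr),
\]
and $\E R^2=O(1)$ by Corollary~\ref{cor.nb}.
\end{proof}

Tab.~\ref{tab.f} compares the leading term with the published simulation
in \cite{YNY07}. We take the block lengths of \cite{BS94} and ignore
divisibility. No parameter is fitted. The agreement is mostly close for
$n=1000$ and $2000$. For $n=10000$ the simulated values are two to six
times larger. Moreover, our limit of $\E R$ lies between $0.88$ and
$1.15$ for these parameters, whereas \cite{YNY07} mentions $0.3$ to
$0.37$. We cannot account for these differences, since the schedule and
the way of generating permutations are not specified there.

\begin{table}[h]
\caption{\label{tab.f}\textbf{Failures per Million Runs}}
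\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\varepsilon$&$k_1$&$\theta$&$n=1000$&2000&5000&10000\\
\hline
0.01&73&0.466&45400 (44117)&11300 (11357)&1810 (2677)&453 (1005)\\
\hline
0.05&14&0.510&1500 (1657)&375 (355)&60 (75)&15 (66)\\
\hline
0.1&7&0.532&349 (349)&87 (119)&14 (9)&3.5 (11)\\
\hline
0.15&5&0.505&184 (158)&46 (39)&7.3 (0)&1.8 (10)\\
\hline
\end{tabular}\\[2pt]
Entries are $10^6Q(1-\theta)/2$ for $r=4$ and $k_i=2^{i-1}k_1$.\\
Values quoted from \cite{YNY07} are in parentheses.
\end{center}
\end{table}

\section{COST OF ERROR CORRECTION}

In this section all block lengths are fixed, and constants may depend on
them.

\subsection{Number of Announced Bits}

Let $L$ be the number of parities announced by Alice, one per block and
one per halving. For an error pattern $A$ in a block of length $k$,
define $\psi_k(A)$ by recursion on $|A|$. Put $\psi_k(\emptyset)=0$, and
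for nonempty $A$ write
\[
\bar\psi_k(A)=\frac1{|A|}\sum_{x\in A}\psi_k(A\setminus\{x\}).
\]
If $|A|>0$ is even, put $\psi_k(A)=\bar\psi_k(A)$. If $|A|$ is odd and a
search finds $x$ in $l$ halvings, put
$\psi_k(A)=l+\psi_k(A\setminus\{x\})$. For odd $|A|=d$ define
\[
\psi^*(A)=(1-\eta_d)\psi_{k_2}(A)+\eta_d\bar\psi_{k_2}(A),\qquad
\eta_d=\sum_{d'\text{ odd}}\frac{\pi_{d'}}\omega\,\frac d{d+d'},
\]
and for even $|A|$ put $\psi^*(A)=\psi_{k_2}(A)$. Let $A_1$ and $A_2$ be
patterns of lengths $k_1$ and $k_2$, with independent errors of
probabilities $\varepsilon$ and $q$ respectively.

\begin{Th}\label{th.bits}
For the serial schedule, $\E L=\lambda n+O(1)$, where
\[
\lambda=\sum_{i=1}^r\frac1{k_i}+\frac{\E\psi_{k_1}(A_1)}{k_1}
+\frac{\E\psi^*(A_2)}{k_2}.
\]
For every $n$ we have $\E L\le\lambda_+n+\lceil\log_2k_r\rceil\,\E R$,
where
\[
\lambda_+=\sum_{i=1}^r\frac1{k_i}
+\Bigl(\varepsilon-\frac q2\Bigr)\lceil\log_2k_1\rceil
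+\frac q2\lceil\log_2k_2\rceil .
\]
If $k_1$ and $k_2$ are powers of two, then $\lambda=\lambda_+$.
\end{Th}

\begin{proof}
Pass 1 makes $n(\varepsilon-q)$ searches on average. Pass 2 makes exactly
$N-R/2$ searches in pass-1 blocks and as many in pass-2 blocks. Later
passes make at most $R$ searches. Since $\E R=O(1)$, the claims on
$\lambda_+$ follow once the first claim is proved.

Imagine that after pass 2 we continue on each of $U_1,U_2$ separately,
alternating a uniform hit with a search of the block hit, until the set
is empty. Replacing the searches of the later passes by these changes $L$
by $O(R)$. The evolution of the degrees does not depend on positions
within blocks. Given that evolution, each hit is therefore uniform within
its block. So a block with initial pattern $A$ costs $\psi_k(A)$ halvings
on average, unless it is a waiting block that ends a chain. In that case
it costs $\bar\psi_{k_2}(A)$.

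It remains to find the probability of ending a chain. Fix the clocks of
the waiting blocks, as in the proof of Th.~\ref{th.exact}. Suppose that
$m$ blocks are waiting before a chain starts, and that $l$ of them have
later clocks than a given waiting block. We claim that this block ends a
chain with probability at least $l/m$.

If $m=2$ the probability is $1/2$. If $l=m-1$ it is $(m-1)/m$. Otherwise,
the chain starts from a later block with probability $l/m$, and from an
earlier block with probability $(m-1-l)/m$. Induction on $m$ gives the
lower bound
\[
\frac lm\cdot\frac{l-1}{m-2}+\frac{m-1-l}m\cdot\frac l{m-2}=\frac lm .
\]
(If the chain starts from the only earlier block, the given block ends
it, and $l/(m-2)=1$.) This proves the claim.

For $m=2h$ the lower bounds add up to $h-1/2$, while exactly $h$ blocks
end chains. So the errors of these bounds add up to $1/2$. A clock of
rate $d$ precedes one of rate $d'$ with probability $d/(d+d')$. Thus, up
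to errors with sum $O(1)$, a waiting block of degree $d$ ends a chain
with probability
\[
\frac1{2h}\sum_{i=1}^{2h}\frac d{d+d_i}.
\]
Given the fractions of pass-2 blocks with each pattern, the expected cost
of these blocks is therefore $n\Phi+O(1)$. Here $\Phi$ is a bounded
function of the fractions, smooth near their limit, where its value is
$\E\psi^*(A_2)/k_2$. The fractions are regular, which completes the
proof.
\end{proof}

This justifies, for long sequences, the assumption of \cite{SY00} that
essentially all errors are corrected in two passes.

Now take $r=4$ and $k_i=2^{i-1}k_1$. In our notation, the bound of
\cite{BS94} on the announced bits per pass-1 block is
\[
I=2+k_1(\varepsilon-q/8)\lceil\log_2k_1\rceil .
\]
If $k_1$ is a power of two, Th.~\ref{th.bits} gives
\[
k_1\lambda-I=\frac{k_1q\,(4+\log_2k_1)-1}8 .
\]
The usual choice $k_1\approx0.73/\varepsilon$ has $k_1q\approx1/3$, so
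the difference is positive. For example, it is $0.157$ when
$\varepsilon=0.09$ and $k_1=8$.

The bound also fails for $\varepsilon=0.05$ and $k_1=14$, one of the
cases noticed in \cite{YNY07}. In blocks of length $k=14$ or $28$, one
seventh of the positions are reached in $\lceil\log_2k\rceil-1$ halvings,
and the rest in $\lceil\log_2k\rceil$. A search saves a bit only by
correcting an error in such a position. Hence
$\lambda\ge\lambda_+-(\varepsilon+q)/7$. With $q=0.022456$ this gives
$14\lambda>4.68$, whereas $I<4.65$. The excess is thus proportional to
$n$, and is not an effect of finite length or of sampling.

The further question in \cite{YNY07}, about the error positions revealed
to Eve, was addressed by Tupkary and L\"utkenhaus \cite{TL23}. They give
Eve the whole error pattern and subtract the number of Alice's parities
from the key length. Th.~\ref{th.bits} supplies the mean of that number
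for a binary symmetric channel.

\subsection{Communication Complexity}

We count one round trip for opening a pass, and one for each halving
step, which may be made in many blocks at once. The serial schedule needs
at least $2N-R$ round trips, in agreement with the linear growth seen in
\cite{YNY07}.

\begin{Def}[parallel schedule \cite{PT15}]
In each \emph{sweep}, all odd blocks of the earliest pass that has an odd
block are searched simultaneously.
\end{Def}

In pass 2 the sweeps alternate between passes 2 and 1. The proof of
Lemma~\ref{lem.hit} still applies. It shows that a sweep of $a$ blocks
hits a uniformly random $a$-subset of the errors in the other pass.

\begin{Th}\label{th.round}
(a) For every $\alpha>0$ there is $C$ such that, with probability
$1-O(n^{-\alpha})$, the parallel schedule has $R\le C\ln n$ and uses at
most $C\ln n$ round trips in all.

(b) For $r\ge3$ its failure probability is $\Theta(n^{2-r})$.

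(c) Under any schedule, pass 2 takes at least $c\ln n$ round trips with
probability tending to one.
\end{Th}

\begin{proof}
(a) Write $k=k_2$. Before sweep $t=0,1,\dots$ of pass 2, let there be
$m_t$ errors and $a_t$ odd blocks. Put $f_t=a_t/m_t$, so that
$m_{t+1}=(1-f_t)m_t$. We show that $f_t$ stays bounded below until
$O(\ln n)$ errors are left.

The blocks $b$ of the pass that is not being searched have even degrees
$d_b\le k$. Put
\[
v_t=\frac1{m_t}\sum_b\binom{d_b}4\le k^3,\qquad
\delta_t=\sqrt{\frac{\ln n}{m_t}},\qquad y=4f_t(1-f_t).
\]
A nonempty block becomes odd with probability
$(1-(1-y)^{d_b/2})/2+O(1/m_t)$. Hence, given the past,
$\E a_{t+1}=m_{t+1}f_t\chi_t+O(1)$, where
\[
\chi_t=\sum_{b:\,d_b>0}\frac{d_b}{m_t}\cdot
\frac{1-(1-y)^{d_b/2}}{y\,d_b/2}.
\]
The last fraction lies in $[2/k,1]$ and is at least $1-f_t(d_b-2)$. For
even $d$ we have $d(d-2)\le8\binom d4$. Thus $2/k\le\chi_t\le1$ and
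$1-\chi_t\le8f_tv_t$. Since $\ln\chi\ge-(1-\chi)/\chi$, it follows that
$\chi_t\ge e^{-4kf_tv_t}$. Also, sweep $t$ multiplies the mean of
$\sum_b\binom{d_b}4$ by at most $(1-f_t)^4$, and sweep $t+1$ can only
lower this sum.

Apply (\ref{eq.az}) to $a_{t+1}$ and to this sum, in each of the at most
$n$ sweeps. With probability $1-O(n^{-\alpha})$ all deviations from the
conditional means are $O(m_t\delta_t)$. We may also assume that $f_0$ is
as close as we wish to its limit $f^*=\omega/(kq)<1$. Whenever
$0<f_t\le(1+f^*)/2$ and $\delta_t$ is small, we then have
\begin{gather}
f_te^{-4kf_tv_t}-O(\delta_t)\le f_{t+1}\le f_t+O(\delta_t),
\label{eq.f}\\
v_{t+2}\le\frac{(1-f_t)^3}{1-f_{t+1}}\,v_t+O(\delta_t)
\le(1-f_t)v_t+O(\delta_t).\label{eq.v}
\end{gather}

Put $\varphi=f^*e^{-12k^4}/2$, and let $K$ be a large constant. We claim
that $\varphi\le f_t\le(1+f^*)/2$ as long as $m_t\ge K\ln n$. Suppose
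this holds before sweep $t$. Then the $m_\tau$ have decreased
geometrically, so
\[
\Delta=\sum_{\tau<t}\delta_\tau\le
\frac{K^{-1/2}}{1-\sqrt{1-\varphi}} .
\]
The constants in (\ref{eq.f}) and (\ref{eq.v}) do not depend on $K$, so
every term $O(\Delta)$ below is as small as we wish. Summing (\ref{eq.v})
gives
\[
\sum_{\tau<t}f_\tau v_\tau\le v_0+v_1+O(\Delta)\le3k^3.
\]
Iterating (\ref{eq.f}) now gives
\[
f_0e^{-12k^4}-O(\Delta)\le f_t\le f_0+O(\Delta),
\]
which proves the claim.

After $O(\ln n)$ sweeps, fewer than $K\ln n$ errors are therefore left.
Every further sweep, in any pass, corrects at least one of them. Each
sweep takes at most $\lceil\log_2k_r\rceil$ round trips, which proves
(a).

(b) The upper bound follows from (a) with $\alpha=r$, from
Th.~\ref{th.fail}(a) with $J=\lceil C\ln n\rceil$, and from (\ref{eq.u}).

For the lower bound, consider the start of pass 2. With probability
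tending to one, each of the two passes has at least $cn$ blocks of degree
two, and pass 2 has at least $cn$ blocks of degree one. Fix such sets
$U_1,U_2$. Let $T_0$ count the pairs of errors that make up a block of
degree two in both passes. Under the uniform bijection $\E T_0\ge c$ and
$\E T_0^2=O(1)$, so $\Pr[T_0>0]$ is bounded below. Such a pair survives
pass 2. When $R\le C\ln n$, it is hidden with probability $(1-o(1))Q$,
and the protocol then fails.

(c) Fix $U_1,U_2$ as in (b), and regard each error as an edge joining its
two blocks. We count the components that are paths of $2l$ edges with
both ends in pass 2. Start from a block of degree one and reveal the
bijection one edge at a time. For $l=O(\ln n)$, each edge reaches a new
block of the required degree with probability at least some $c_0>0$. So
the expected count is at least $cn\,c_0^{2l}/2$. This exceeds $n^{3/4}$
when $l=\lfloor c_1\ln n\rfloor$ and $c_1$ is small. A transposition
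changes the count by at most two. By (\ref{eq.az}), such a path exists
with probability tending to one.

At any time, only the two ends of what is left of this path are odd. Each
round trip therefore corrects at most two of its errors, and at least $l$
round trips are needed.
\end{proof}

The constants $\theta$ and $\lambda$ belong to the serial schedule. We
have not determined their counterparts for the parallel one.

\end{document}
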